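# Simple curves and simple solenoids: the structure of locally normal metric 1-currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally normal 1-current in a complete separable metric space is an integral of extremal currents, with no cancellation of mass or of boundary mass. Every extremal current is generated by a single curve without self-intersections: an arc, a ray, a line, a Jordan curve, or an injective recurrent curve whose normalised averages converge to the current. This removes the compactness and finite-mass restrictions from the solenoid theorem of Paolini and Stepanov, and gives the decomposition of local cycles left open by Ambrosio, Renzi and Vitillaro. We also prove a Poincaré–Bendixson theorem: if the support is homeomorphic to a subset of the 2-sphere, then no solenoids are needed, whatever the metric.

## 1. Introduction

### 1.1 Known results

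Smirnov [Sm] decomposed finite divergence-free vector measures in $\mathbb R^N$ into *elementary solenoids*. These are limits $\lim_{t\to\infty}\frac1{2t}[\theta|_{[-t,t]}]$ along Lipschitz curves $\theta$. He also showed that closed curves do not suffice. The best subsequent results that I know of are the following.

* Paolini and Stepanov [PS1, PS2] decomposed normal metric 1-currents into curves, which are injective for the acyclic part. They decomposed **compactly supported** cycles into solenoids [PS2, Corollary 4.5]. For other cycles, their solenoids are currents in a compactification with a smaller metric [PS2, Theorem 4.4 and Corollary 4.6].
* Georgiev and Stepanov [GS] showed that indecomposable cycles of finite mass are solenoids in a class of spaces that includes the finite-dimensional normed spaces.
* Ambrosio, Renzi and Vitillaro [ARV] extended the decomposition into curves to locally normal currents. Injectivity and additivity of boundary mass are again obtained for the acyclic part. They point out that their work does not decompose cycles into elementary subcycles, and that such a decomposition does not seem to follow from their approach.
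* Decompositions into simple curves alone are known in the Euclidean plane [BG, BVH] and for integral metric currents [BDP].

For currents that are not normal, there are representations by curve fragments or SBV curves [Sc, BCTVW, AB]. These do not decompose cycles into cycles.

### 1.2 Setting

Let $E$ be a complete separable metric space. Currents with tight mass in a nonseparable complete space reduce to this case by restriction to the support. Fix open sets
$$U_1\subset U_2\subset\cdots,\qquad \operatorname{dist}(U_n,E\setminus U_{n+1})>0,\qquad U=\bigcup_n U_n .$$
Let $\mathcal D$ be the space of bounded Lipschitz functions that vanish outside some $U_n$. A *form* is a pair $\xi=f\,d\pi$ with $f\in\mathcal D$ and $\pi\in\operatorname{Lip}(E)$.

A *locally normal current*, or simply a *current*, is a bilinear functional $T$ on forms such that, for each $\chi\in\mathcal D$, the functional $(\chi T)(f\,d\pi)=T(\chi f\,d\pi)$ is a normal 1-current in the sense of [AK]. Its mass $\|T\|$ and boundary $\partial T$ are measures of finite variation on each $U_n$. We write $\operatorname{supp}T$ for the support of $\|T\|$ in $U$, and $\mathbb M(T)=\|T\|(U)$. A *cycle* is a current with $\partial T=0$.

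This setting covers three standard theories.

* $U_n=E$ gives the normal currents of Ambrosio–Kirchheim.
* $U_n=B(x_0,n)$ gives the locally normal currents of Lang–Wenger [LW], which are those used in [ARV].
* $U_n$ relatively compact in $U$ gives those of Lang [L]. These include vector Radon measures on an open subset of $\mathbb R^N$ whose divergence is a Radon measure.

For a Lipschitz curve $\gamma$, put
$$[\gamma](f\,d\pi)=\int f(\gamma)(\pi\circ\gamma)'\,dt,\qquad \mu_\gamma=\gamma_\#(|\dot\gamma|\,dt).$$
Then $\|[\gamma]\|\le\mu_\gamma$. If $\gamma$ is injective, both measures equal $\mathcal H^1$ restricted to its image. We write $\ell(\gamma)$ for the length.

A decomposition $T=\int S_y\,dm(y)$, understood form by form with $m$ σ-finite, is **exact** if
$$\|T\|=\int\|S_y\|\,dm(y),\qquad \|\partial T\|=\int\|\partial S_y\|\,dm(y).$$
A current $R$ is a **part** of $T$ if $T=R+(T-R)$ is exact. A current $S\neq0$ is **extremal** if its only parts are $\lambda S$ with $0\le\lambda\le1$.

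A **simple curve** is an injective unit-speed Lipschitz map $\theta:I\to U$, where $I$ is a circle or a nondegenerate interval, such that each $\theta^{-1}(U_n)$ is relatively compact in $I$. Thus it is a Jordan curve, an arc, or a ray or line whose open ends leave every $U_n$.

A **simple solenoid** is a cycle $S\ne0$ for which there is an *injective* unit-speed curve $\theta:\mathbb R\to\operatorname{supp}S$ with the following property. Take $\chi\in\mathcal D$ with $\chi\ge0$ and $\int\chi\,d\|S\|=1$, and put $c(a,b)=\int_a^b\chi(\theta(t))\,dt$. Then, as $b-a\to\infty$ with $a\le0\le b$,
$$c(a,b)\to\infty,\qquad \frac{[\theta|_{[a,b]}](\xi)}{c(a,b)}\to S(\xi),\qquad \frac{\int_a^bf(\theta(t))\,dt}{c(a,b)}\to\int f\,d\|S\| \tag{1}$$
for all forms $\xi$ and all $f\in\mathcal D$.

The last limit shows that the choice of $\chi$ is immaterial, and that every half-line of $\theta$ is dense in $\operatorname{supp}S$. If $U_n=E$, we may take $c(a,b)=(b-a)/\mathbb M(S)$, which gives the usual averages.

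### 1.3 Results

**Theorem A.**

1. Every locally normal current has an exact decomposition into extremal currents.
2. Every extremal current is a positive multiple of the current of a simple curve, or is a simple solenoid.
3. The current of every simple curve is extremal.

**Theorem B.** A locally normal current $T$ has an exact decomposition into currents of simple curves in each of the following cases:

1. $\|T\|$ is concentrated on a set of σ-finite $\mathcal H^1$ measure;
2. $\operatorname{supp}T$ is homeomorphic to a subset of the sphere $\mathbb S^2$.

The next statement strengthens Theorem 3.1, Theorem 4.4 and Corollary 4.5 of [PS2] in their own formulation.

**Corollary C.** Let $T$ be an Ambrosio–Kirchheim 1-cycle in $E$. There is a translation-invariant Borel measure $\eta$ on $\operatorname{Lip}_1(\mathbb R;E)$, of total mass $\mathbb M(T)$, such that for $\eta$-a.e. $\theta$:

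* $\theta$ has unit speed, and is injective or is a periodic parametrisation of a Jordan curve;
* $S_\theta=\lim_{t\to\infty}\frac1{2t}[\theta|_{[-t,t]}]$ exists weakly in $E$ and is an extremal cycle of mass $1$;
* $\operatorname{supp}S_\theta=\overline{\theta(\mathbb R)}$.

Moreover, $T=\int S_\theta\,d\eta=\int[\theta|_{[0,1]}]\,d\eta$.

**What is new.** The solenoids live in the original space with its original metric, with no assumption of compactness or finite mass. Their generating curves are injective, which to my knowledge is new even for compactly supported cycles in $\mathbb R^3$. Theorem B replaces the Euclidean hypothesis of [BG, BVH] by a purely topological one. It also covers rectifiable currents with real multiplicities.

Section 7 shows that the normalisation in (1) is unavoidable and that two natural weakenings of the hypotheses of Theorem B fail. We do not claim that the decomposition is unique, or that every simple solenoid is extremal.

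The ideas of concatenating random curves, averaging by an ergodic theorem, and using Choquet's theorem come from [Sm, PS2]; see also [BG]. We add a concatenation that allows boundary and infinite measure, a loop-extraction argument, and a crossing estimate for Jordan curves.

## 2. Preliminaries

We use the following published results.

**Superposition** [PS2, Corollary 3.3]. For a normal 1-current $R$ in the sense of [AK], there is a finite Borel measure $\eta$ on Lipschitz curves $[0,1]\to\operatorname{supp}R$ with $R=\int[\gamma]\,d\eta$ and $\mathbb M(R)=\int\ell(\gamma)\,d\eta$. Consequently $\|R\|=\int\mu_\gamma\,d\eta$.

**Compactness** [AK, Theorem 5.2]. A sequence of normal currents whose mass measures and boundary mass measures are bounded and uniformly tight has a subsequence converging weakly to a normal current.

**Choquet's theorem** [Ph, §3]. Each point of a compact metrizable convex subset of a locally convex space is the barycentre of a Borel probability measure on the extreme points.

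**Recurrence and the ratio ergodic theorem** [Aa, §§1.1 and 2.2]. Let $\tau$ be an invertible map preserving a σ-finite measure $P$. Suppose that $\tau$ is *conservative*, meaning that every measurable set with pairwise disjoint iterates is null.

* (Halmos) For measurable $h\ge0$ and a.e. $\omega$, either $h(\tau^k\omega)=0$ for all $k\in\mathbb Z$, or both $\sum_{k\ge0}h(\tau^k\omega)$ and $\sum_{k\le0}h(\tau^k\omega)$ diverge.
* (Hopf) Fix $q>0$ in $L^1(P)$. For $h\in L^1(P)$, let $\bar h$ be the conditional expectation of $h/q$ on the invariant sets, with respect to $qP$. Then $\sum_{k=0}^Nh\circ\tau^k\big/\sum_{k=0}^Nq\circ\tau^k\to\bar h$ a.e. The same holds for $\tau^{-1}$.

Fix cutoffs $\chi_n\in\mathcal D$ with $1_{U_n}\le\chi_n\le1_{U_{n+1}}$. Write $\rho_S=\|S\|+\|\partial S\|$. Weak convergence of currents means convergence on every form.

For integers $n,k$, consider the sets
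$$\{f:\ |f|\le k,\ \operatorname{Lip}f\le k,\ f=0\text{ off }U_n\},\qquad \{\pi:\operatorname{Lip}\pi\le k\}. \tag{2}$$
They are separable and metrizable under pointwise convergence, and every current is continuous on their product. Choose a countable dense subset of each. Let $\mathcal D_0$ consist of all the chosen functions $f$ and all the $\chi_n$. Let $\Omega$ consist of the forms $f\,d\pi$ with $f\in\mathcal D_0$ and $\pi$ chosen. Then $\Omega$ is countable and separates currents.

For open $V\subset U$, the standard formulas for mass (see [AK, Proposition 2.7]) read
$$\|S\|(V)=\sup\sum_iS(f_i\,d\pi_i),\qquad \|\partial S\|(V)=\sup\partial S(f).$$
Here the families are finite, $f_i,f\in\mathcal D$, $\sum|f_i|\le1_V$, $|f|\le1_V$ and $\operatorname{Lip}\pi_i\le1$. Both quantities are therefore weakly lower semicontinuous. By separability, the suprema can be restricted to countable families independent of $S$. So the mass measures of a measurable family of currents depend measurably on the parameter.

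If $\int\rho_{S_y}(U_n)\,dm<\infty$ for all $n$, dominated convergence shows that $T=\int S_y\,dm$ is a current, and
$$\|T\|\le\int\|S_y\|\,dm,\qquad\|\partial T\|\le\int\|\partial S_y\|\,dm. \tag{3}$$

**Lemma 1.** If, for each $n$, the measures $\rho_{S_i}|_{U_n}$ are bounded and uniformly tight, then a subsequence of $(S_i)$ converges weakly to a current.

*Proof.* The Leibniz rule gives $\rho_{\chi_nS_i}\le(1+\operatorname{Lip}\chi_n)\,\rho_{S_i}|_{U_{n+2}}$. By compactness and a diagonal argument, along a subsequence each $\chi_nS_i$ converges to a normal current $R_n$. For $f$ vanishing outside $U_n$, put $S(f\,d\pi)=R_n(f\,d\pi)=\lim_i S_i(f\,d\pi)$. If $\chi\in\mathcal D$ vanishes outside $U_n$, then $\chi S=\chi R_n$ is normal. ∎

**Lemma 2.** If $S$ is extremal and $S=\int S_y\,dm$ is exact, then a.e. $S_y$ is a nonnegative multiple of $S$.

*Proof.* Choose $\chi\ge0$ in $\mathcal D$ with $\int\chi\,d\|S\|=1$, and put $\lambda(y)=\int\chi\,d\|S_y\|$. For a measurable set $A$, apply (3) on $A$ and on its complement. This shows that $\int_AS_y\,dm$ is a part of $S$ with mass measure $\int_A\|S_y\|\,dm$. Hence it equals $(\int_A\lambda\,dm)S$. Since $A$ is arbitrary, $S_y(\xi)=\lambda(y)S(\xi)$ for a.e. $y$ and all $\xi\in\Omega$. ∎

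## 3. Proof of Theorem A(1)

Let $T\ne0$. Choose compact sets $K_{n,1}\subset K_{n,2}\subset\dots\subset U_n$ with $\rho_T(U_n\setminus K_{n,j})\le2^{-j}$. Define
$$w=\sum_na_n\Big(1_{U_n}+\sum_j1_{U_n\setminus K_{n,j}}\Big),\qquad N(S)=\int w\,d\rho_S,$$
where the $a_n>0$ are chosen so that $N(T)=1$. The functional $N$ is convex, homogeneous and weakly lower semicontinuous. On $\mathcal K=\{S:N(S)\le1\}$ we have
$$\rho_S(U_n)\le \frac1{a_n},\qquad\rho_S(U_n\setminus K_{n,j})\le\frac1{ja_n}.$$
By Lemma 1, $\mathcal K$ is weakly sequentially compact. The injective linear map $S\mapsto(S(\xi))_{\xi\in\Omega}$ therefore identifies $\mathcal K$ with a compact convex subset of $\mathbb R^\Omega$. On this set, $S\mapsto S(\xi)$ is continuous for every form $\xi$.

Choquet's theorem gives a probability measure $\nu$ on the extreme points of $\mathcal K$ with $T=\int S\,d\nu$. The identity holds on $\Omega$, and hence on all forms because both sides are currents. By (3),
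$$1=\int w\,d\rho_T\le\iint w\,d\rho_S\,d\nu(S)\le1.$$
Since $w>0$ on $U$, both inequalities in (3) are equalities. So the decomposition is exact, and $N(S)=1$ for $\nu$-a.e. $S$.

Finally, let $S$ be an extreme point with $N(S)=1$, and let $R\neq0,S$ be a part of $S$. Then $N(R)+N(S-R)=1$. Thus $S$ is a proper convex combination of $R/N(R)$ and $(S-R)/N(S-R)$, which forces $R=N(R)S$. Hence $S$ is extremal. ∎

## 4. Proof of Theorem A(2) and A(3)

Let $S$ be extremal.

### Step 1. Short curves

Put $\chi_0=0$ and $\psi_n=\chi_n-\chi_{n-1}\ge0$. Apply the superposition theorem to each $\psi_nS$. Discard constant curves, cut every remaining curve $\gamma$ into $\lceil\ell(\gamma)\rceil$ pieces of equal length, and parametrise the pieces on $[0,1]$ with constant speed. Each resulting measure is still finite, because length is integrable.

Let $\eta$ be the sum of these measures. It lives on the Borel set $\Gamma\subset C([0,1];E)$ of nonconstant constant-speed curves in $\operatorname{supp}S$ of length at most $1$. Since $\psi_j=0$ on $U_n$ for $j>n$,
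$$\eta\{\gamma\text{ meets }U_n\}<\infty,\qquad S=\int[\gamma]\,d\eta,\qquad\|S\|=\int\mu_\gamma\,d\eta. \tag{4}$$
Let $\alpha$ and $\beta$ be the images of $\eta$ under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$. Then $\partial S=\beta-\alpha$, that is,
$$\alpha+(\partial S)^+=\beta+(\partial S)^-. \tag{5}$$

### Step 2. A stationary measure on paths

Let $U=U^+\sqcup U^-$ be a Hahn decomposition for $\partial S$. Form a directed graph with vertex set $U\times\mathbb Z$ and three kinds of edges.

* Each $\gamma\in\Gamma$ is an edge from $(\gamma(0),0)$ to $(\gamma(1),0)$. These edges carry the measure $\eta$.
* For each $k\ge1$ and $x\in U^+$, there is a *formal* edge $e^+(x,k)$ from $(x,k-1)$ to $(x,k)$. For each $k$ these carry the measure $(\partial S)^+$.
* For each $k\ge1$ and $x\in U^-$, there is a formal edge $e^-(x,k)$ from $(x,-k)$ to $(x,1-k)$. For each $k$ these carry the measure $(\partial S)^-$.

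Call the total edge measure $\eta^*$. By (5), its images under the initial-vertex map $i$ and the terminal-vertex map $t$ are the same σ-finite measure $m$.

Disintegrate $\eta^*$ over $i$ and over $t$. Iterating the two probability kernels gives, for $m$-a.e. vertex $v$, the law $P_v^+$ of a forward infinite path from $v$ and the law $P^-_v$ of a backward infinite path ending at $v$. On two-sided paths $\omega=(\gamma_k)_{k\in\mathbb Z}$ define
$$P=\int P_v^-\otimes P_v^+\,dm(v),$$
where $v$ is the vertex between $\gamma_{-1}$ and $\gamma_0$.

Expanding the first step of $P_v^+$ writes $P$ as
$$\int P^-_{i(\gamma)}\otimes\delta_\gamma\otimes P^+_{t(\gamma)}\,d\eta^*(\gamma),$$
with $\gamma$ in position $0$. Expanding the first step of $P_v^-$ gives the same expression with $\gamma$ in position $-1$. So $P$ is invariant under the shift $\tau$, and every $\gamma_k$ has distribution $\eta^*$.

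For a formal edge put $[\gamma]=0$ and $\mu_\gamma=0$; formal edges are regarded as meeting no subset of $E$. Put $b(\gamma)=\delta_x$ if $\gamma=e^\pm(x,1)$, and $b(\gamma)=0$ otherwise. Then
$$S=\int[\gamma_0]\,dP,\qquad\|S\|=\int\mu_{\gamma_0}\,dP,\qquad\|\partial S\|=\int b(\gamma_0)\,dP. \tag{6}$$
In every two-sided path, the indices $k$ with $\gamma_k\in\Gamma$ form a nonempty interval. Let $\theta_\omega$ be the unit-speed concatenation of these curves.

### Step 3. Self-intersections

**Claim.** Either $S$ is a positive multiple of the current of a Jordan curve, or $\theta_\omega$ is injective for a.e. $\omega$.

Suppose the second alternative fails. By invariance, there are $k\ge1$ and a set $A$ with $P(A)>0$ on which $\gamma_0,\dots,\gamma_{k-1}$ lie in $\Gamma$ and have a noninjective concatenation. For $\omega\in A$, choose measurably a nonconstant closed subcurve $\lambda_\omega$ of that concatenation, for instance the earliest among the longest ones.

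The current $R=\frac1k\int_A[\lambda_\omega]\,dP$ is a cycle. By (6) and invariance,
$$S-R=\frac1k\int\Big(\sum_{j=0}^{k-1}[\gamma_j]-1_A[\lambda_\omega]\Big)dP .$$
The integrand is the current of the remaining subcurves, so
$$\|S-R\|+\frac1k\int_A\mu_{\lambda_\omega}\,dP\le\|S\|.$$
Comparing with (3), the decomposition $S=(S-R)+\frac1k\int_A[\lambda_\omega]\,dP$ is exact, and $\|[\lambda_\omega]\|=\mu_{\lambda_\omega}$ a.e. on $A$. By Lemma 2, $S$ is a positive multiple of $[\lambda]$ for some closed unit-speed curve $\lambda$ with $\|[\lambda]\|=\mu_\lambda\neq0$.

Whenever $s<t$ and $\lambda(s)=\lambda(t)$, the cycle $[\lambda|_{[s,t]}]$ is a part of $[\lambda]$ with mass measure $\mu_{\lambda|_{[s,t]}}$. By extremality it is a positive multiple of $[\lambda]$. Hence $\lambda|_{[s,t]}$ has the same image as $\lambda$, and $t-s$ is at least the diameter of that image.

These pairs $(s,t)$ therefore form a nonempty compact set. A pair minimising $t-s$ gives a Jordan curve whose current is a positive multiple of $S$. This proves the claim.

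From now on we assume that a.e. $\theta_\omega$ is injective.

### Step 4. Transient paths

Let $D$ be the invariant set of paths for which, for every $n$, only finitely many $\gamma_k$ meet $U_n$. Let $C$ be its complement.

The shift is conservative on $C$. Indeed, put $A_n=\{\gamma_0\text{ meets }U_n\}$. If $W$ has pairwise disjoint iterates, then
$$\int_W\sum_{k\in\mathbb Z}1_{A_n}\circ\tau^k\,dP\le P(A_n)<\infty$$
by (4), so a.e. point of $W$ lies in $D$.

A path containing a formal edge contains one or two edges of the form $e^\pm(x,1)$. By recurrence, a.e. path in $C$ therefore has no formal edges.

For an invariant set $A\subset C$, put $S_A=\int_A[\gamma_0]\,dP$. This is a cycle, because for $f\in\mathcal D$,
$$\partial S_A(f)=\int_Af(\gamma_1(0))\,dP-\int_Af(\gamma_0(0))\,dP=0.$$
Both integrals converge absolutely by (4).

For a.e. $\omega\in D$, the curve $\theta_\omega$ is simple, and $\|\partial[\theta_\omega]\|\le\sum_kb(\gamma_k)$. For $\omega\in D$, take the least $n$ such that $\theta_\omega$ meets $U_n$, and then the least $k$ such that $\gamma_k$ meets $U_n$. Let $D_0$ be the set where this $k$ equals $0$. The translates of $D_0$ partition $D$, so (6) becomes
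$$S=S_C+\int_{D_0}[\theta_\omega]\,dP,$$
$$\|S\|=\int_C\mu_{\gamma_0}\,dP+\int_{D_0}\mu_{\theta_\omega}\,dP,\qquad\|\partial S\|=\int_{D_0}\sum_kb(\gamma_k)\,dP.$$
By (3), this decomposition is exact. If $P(D)>0$, Lemma 2 shows that $S$ is a positive multiple of the current of a simple curve.

### Step 5. Recurrent paths

It remains to treat the case $P(D)=0$. Then $S$ is a cycle and $\tau$ is conservative. By recurrence applied to $\ell(\gamma_0)$, a.e. $\theta_\omega$ is defined on all of $\mathbb R$. We normalise it by $\theta_\omega(0)=\gamma_0(0)$.

Choose $\chi\ge0$ in $\mathcal D$ with $\int\chi\,d\|S\|=1$, and put $p(\omega)=\int\chi\,d\mu_{\gamma_0}$. For invariant $A$, the cycle $S_A$ is a part of $S$ with $\|S_A\|=\int_A\mu_{\gamma_0}\,dP$, by (3) and (6). Extremality gives
$$\int_A[\gamma_0]\,dP=\Big(\int_Ap\,dP\Big)S,\qquad\int_A\mu_{\gamma_0}\,dP=\Big(\int_Ap\,dP\Big)\|S\|. \tag{7}$$
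In particular, $\int_Ap\,dP>0$ whenever $P(A)>0$. So $\bar p>0$ a.e., and both one-sided sums of $p\circ\tau^k$ diverge.

By Hopf's theorem, for $h\in L^1(P)$ the ratios $\sum h\circ\tau^k/\sum p\circ\tau^k$ converge a.e. to $\bar h/\bar p$ in both time directions. By (7),
$$\frac{\bar h}{\bar p}=S(\xi)\quad\text{for }h=[\gamma_0](\xi),\qquad\frac{\bar h}{\bar p}=\int f\,d\|S\|\quad\text{for }h=\int f\,d\mu_{\gamma_0}. \tag{8}$$

We also need tightness. The measure $\eta$ is concentrated on a σ-compact set of curves. Hence there are increasing compact sets $K_j\subset E$ such that $\eta$-a.e. curve lies in some $K_j$. The integrable functions
$$h_{n,j}=1_{\{\gamma_0\text{ meets }U_n\setminus K_j\}}$$
decrease to $0$ a.e. as $j\to\infty$. Therefore $\bar h_{n,j}/\bar p\to0$ a.e.

Fix an $\omega$ for which $\theta=\theta_\omega$ is injective and these conclusions hold for all $\xi\in\Omega$, all $f\in\mathcal D_0$ and all $n,j$. The pieces $\gamma_k$ have length at most $1$. So each integral over $[a,b]$ in (1) differs by $O(1)$ from a forward sum plus a backward sum. It follows that $c(a,b)\to\infty$ and that (1) holds for $\xi\in\Omega$ and $f\in\mathcal D_0$.

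The parameter interval of each piece meets at most three intervals $[i,i+1]$, $i\in\mathbb Z$. So the limits for $h_{n,j}$ give:

> **(T)** For every $n$ and $\varepsilon>0$ there is a compact set $K\subset\operatorname{supp}S$ such that, when $b-a$ is large, at most $\varepsilon\,c(a,b)$ of the intervals $[i,i+1]$ contain a time $t\in[a,b]$ with $\theta(t)\in U_n\setminus K$.

Here we take $K=K_j\cap\overline{U_n}\cap\operatorname{supp}S$ with $j$ large.

Take any sequence $a_i\le0\le b_i$ with $b_i-a_i\to\infty$. On each $U_n$, the measures $\mu_{\theta|_{[a_i,b_i]}}/c(a_i,b_i)$ are bounded, by testing with $\chi_n$, and uniformly tight, by (T). The currents $[\theta|_{[a_i,b_i]}]/c(a_i,b_i)$ have finitely supported boundaries whose masses tend to $0$.

By Lemma 1, every subsequence of these currents has a weakly convergent subsequence. Its limit agrees with $S$ on $\Omega$, and so equals $S$. This proves the second limit in (1) for all forms.

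The third limit extends from $\mathcal D_0$ to $\mathcal D$ by the same bounds and tightness, because pointwise convergence in the classes (2) is uniform on compact sets. Thus $S$ is a simple solenoid, and A(2) is proved. ∎

We record one more property of the recurrent case:
$$\|S\|(B)=0\quad\text{for every Borel set $B$ with }\mathcal H^1(B)<\infty. \tag{9}$$
Indeed, injectivity gives $\sum_k\mu_{\gamma_k}(B)\le\mathcal H^1(B)<\infty$ a.e. By recurrence, $\mu_{\gamma_0}(B)=0$ a.e., and (9) follows from (6).

### Proof of A(3)

The image $Y$ of a simple curve $\theta$ is a connected 1-manifold, possibly with boundary, and is closed in $U$. Let $R\neq0$ be a part of $[\theta]$, and decompose $R$ by A(1) and A(2). Almost every piece is supported in $Y$ and has its boundary in the set of endpoints of $Y$.

No such piece is a simple solenoid. If $\vartheta$ generated one, then $\vartheta((-1,1))$ would be a neighbourhood of $\vartheta(0)$ in $Y$ that $\vartheta([1,\infty))$ misses. This contradicts the density of half-lines.

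A simple curve in $Y$ whose endpoints are endpoints of $Y$ has open and closed image in $Y$, so its current is $\pm[\theta]$. Hence $R=\lambda[\theta]$ for some real $\lambda$. Additivity of mass gives $0\le\lambda\le1$. ∎

## 5. Proof of Theorem B

Each hypothesis passes to a.e. piece of an exact decomposition. It therefore suffices to exclude the case of Step 5 for an extremal current $S$. The positive multiples can then be absorbed into the measure. Under the first hypothesis, (9) excludes that case.

For the second hypothesis, we close a long piece of the generating curve into a Jordan curve in $\mathbb S^2$. Parallel strands of a Jordan curve alternate in direction, and this will force $S=0$. Since the embedding in $\mathbb S^2$ is only continuous, we count crossings rather than use Stokes' theorem.

### 5.1 A crossing estimate

Let $J$ be a closed curve, $G$ a continuous real function on its image, and $t<t'$. A *crossing* of $[t,t']$ is a closed parameter interval $\sigma$ such that $t<G\circ J<t'$ on its interior, while $G\circ J$ equals $t$ at one end and $t'$ at the other. Its sign $\epsilon(\sigma)$ is $+1$ if it runs from $t$ to $t'$, and $-1$ otherwise. Let $p(\sigma)$ be the image under $J$ of its end at level $t$.

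**Lemma 3.** Let $M\subset\mathbb S^2$ be a compact surface with smooth boundary, let $F,G\in C^\infty(\mathbb S^2)$, and let $t<t'$ be regular values of $G$ and of $G|_{\partial M}$. There is a constant $C$ such that every smoothly embedded closed curve $J$ transverse to $\{G=t\}$ and $\{G=t'\}$ satisfies
$$\Big|\sum_{\sigma:\,J(\sigma)\subset M}\epsilon(\sigma)F(p(\sigma))\Big|\le C,$$
where the sum runs over crossings of $[t,t']$.

*Proof.* The set $W=\{t\le G\le t'\}$ is a compact surface bounded by finitely many circles. The sets $\mathbb S^2\setminus W$, $\mathbb S^2\setminus M$ and $\partial W\setminus M$ have finitely many components, say $m$ in total.

It suffices to bound the sum over the crossings in $M$ that join a fixed circle $Z\subset\{G=t\}$ to a fixed circle $Z'\subset\{G=t'\}$. Number these crossings $\sigma_1,\dots,\sigma_N$ in the cyclic order of the points $p_i=p(\sigma_i)$ on $Z$. We may assume $N\ge3$. Their images are disjoint arcs spanning the annulus between $Z$ and $Z'$. They cut it into closed rectangles $R_i$, where $R_i$ lies between $J(\sigma_i)$ and $J(\sigma_{i+1})$.

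*All but at most $m$ of the rectangles lie in $W\cap M$.* A component of $\partial W\setminus M$ meets the boundary of at most one rectangle. If $\partial R_i$ meets no such component, then $\partial R_i\subset W\cap M$. In that case, any component of $\mathbb S^2\setminus W$ or $\mathbb S^2\setminus M$ that meets $R_i$ lies in its interior. So each of the $m$ components accounts for at most one exceptional rectangle.

*If $R_i\subset W\cap M$, then $\epsilon(\sigma_{i+1})=-\epsilon(\sigma_i)$.* Consider a point of $J$ on the open arc $(p_i,p_{i+1})$ of $Z$. It is an endpoint of an arc of $J\cap W$. This arc cannot meet $J(\sigma_i)$ or $J(\sigma_{i+1})$, so it stays in $R_i$, and its other endpoint lies on $Z$ or $Z'$. That endpoint cannot lie on $Z'$, since the arc would then be a further crossing in $M$ between $\sigma_i$ and $\sigma_{i+1}$.

The points of $J$ on $(p_i,p_{i+1})$ are therefore paired, and their number is even. A point moving along $Z$ alternately enters and leaves a fixed complementary domain of the Jordan curve $J$. So the directions in which $J$ crosses $Z$ alternate, which proves the assertion.

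Grouping consecutive terms now gives
$$2\Big|\sum_i\epsilon(\sigma_i)F(p_i)\Big|\le\sum_i\big|\epsilon(\sigma_i)F(p_i)+\epsilon(\sigma_{i+1})F(p_{i+1})\big|\le\operatorname{Var}_ZF+2m\max|F|.\qquad∎$$

### 5.2 Excluding planar solenoids

Suppose that $S$ and $\theta$ are as in Step 5, and identify $X=\operatorname{supp}S$ topologically with a subset of $\mathbb S^2$.

Choose a form $f\,dg$ with $S(f\,dg)\ne0$. By truncating $g$, multiplying it by a cutoff and rescaling, we may assume that $f$ and $g$ are 1-Lipschitz, are bounded by $1$ in absolute value, and vanish outside some $U_n$. Write $c(b)=c(0,b)$. By (1), there is a constant $\Lambda$ such that, for large $b$,
$$\big|\{s\in[0,b]:\theta(s)\in U_n\}\big|+2\le\Lambda c(b). \tag{10}$$
Fix $\delta\in(0,1)$. We will prove
$$|S(f\,dg)|\le(3\Lambda+6)\delta. \tag{11}$$
Since $\delta$ is arbitrary, this is a contradiction.

**Smooth data.** Each $x\in X$ has an open neighbourhood $O_x\subset\mathbb S^2$ such that $f$ and $g$ oscillate by less than $\delta/8$ on $O_x\cap X$. A partition of unity on $O=\bigcup O_x$ gives $F,G\in C^\infty(O)$ with
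$$|F-f|<\delta/8,\qquad|G-g|<\delta/8\qquad\text{on }X.$$
Let $K\subset X$ be given by (T) with $\varepsilon=\delta$. Choose a compact surface $M\subset O$ with smooth boundary and $K\subset\operatorname{int}M$. Choose $\hat F,\hat G\in C^\infty(\mathbb S^2)$ that agree with $F,G$ on $M$.

By Sard's theorem, there is a $t_0$ such that all the *levels* $t_0+j\delta$, $j\in\mathbb Z$, are regular values of $\hat G$ and $\hat G|_{\partial M}$. Only finitely many levels are attained. Let $C_\delta$ be the sum of the constants of Lemma 3 for $M,\hat F,\hat G$ over pairs of consecutive attained levels. None of these choices depends on $b$.

**Closing the curve.** For $R>1$, let $b\in[1,R]$ minimise the spherical distance $r$ from $\theta(b)$ to $\theta(0)$. Injectivity gives $r>0$. As $R\to\infty$, the density of half-lines gives $r\to0$, and injectivity then forces $b\to\infty$.

Follow the spherical geodesic from $\theta(b)$ towards $\theta(0)$ until it first meets $\theta([0,1])$, at a point $\theta(a)$. By minimality of $r$, this segment meets $\theta([1,R])$ only at $\theta(b)$. Together with $\theta|_{[a,b]}$ it forms a Jordan curve $J_0$. We parametrise $J_0$ on the circle obtained from $[a,b+1]$ by identifying the endpoints, with the segment on $[b,b+1]$.

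On this circle, define $u=f\circ\theta$ and $v=g\circ\theta$ on $[a,b]$, and interpolate affinely on $[b,b+1]$. These functions are 2-Lipschitz and bounded by $1$ in absolute value. By (10), each has total variation at most $V:=\Lambda c(b)$. Also,
$$\Big|\oint u\,dv-[\theta|_{[0,b]}](f\,dg)\Big|\le3. \tag{12}$$

For large $R$, the closing segment lies in $O$, and $F,G$ oscillate by less than $\delta/8$ on it. Hence $|F\circ J_0-u|<\delta/4$ and $|G\circ J_0-v|<\delta/4$ everywhere.

Every parametrised Jordan curve in $\mathbb S^2$ is a uniform limit of smooth embeddings. We can therefore choose a smooth embedding $J$ of the same circle into $O$, transverse to the level curves of $\hat G$ at all the levels, such that
$$|F\circ J-u|<\delta/4,\qquad|G\circ J-v|<\delta/4,\qquad J_0(s)\in K\ \Rightarrow\ J(s)\in M. \tag{13}$$

**Reduction to crossings.** Consider all crossings of $G\circ J$ between consecutive levels. Their interiors are disjoint, and $v$ changes by at least $\delta/2$ on each. So there are at most $2V/\delta$ of them, and each has parameter length at least $\delta/4$.

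Let $H(s)$ be the level most recently attained by $G\circ J$ at time $s$. If no level is attained, let $H$ be constant and equal to an adjacent level. Then $|H-v|\le5\delta/4$. The only jumps of $H$ are those by $\delta\epsilon(\sigma)$ at the terminal time $s_\sigma$ of each crossing $\sigma$. Integration by parts gives
$$\Big|\oint u\,dv-\delta\sum_\sigma\epsilon(\sigma)u(s_\sigma)\Big|=\Big|\oint(v-H)\,du\Big|\le\tfrac54\delta V. \tag{14}$$

We split the crossings into three classes.

1. *Crossings with $J(\sigma)\subset M$.* These are the same for $G$ and for $\hat G$. By (13), $|u(s_\sigma)-\hat F(p(\sigma))|\le\operatorname{Var}_\sigma u+\delta/4$. By Lemma 3, the signed sum of the $\hat F(p(\sigma))$ is at most $C_\delta$ in absolute value.
2. *Other crossings on which $u$ has a zero.* For these, $|u(s_\sigma)|\le\operatorname{Var}_\sigma u$.
3. *The remaining crossings.* Suppose such a crossing misses $[b,b+1]$. Since $u\neq0$ on it, $\theta$ maps it into $U_n$. Since $J(\sigma)\not\subset M$, (13) shows that it contains a time $s$ with $\theta(s)\in U_n\setminus K$. By (T), every crossing of this class therefore meets one of at most $\delta c(b)+1$ intervals of length at most $1$. Each such interval meets at most $4/\delta+2\le6/\delta$ crossings.

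Adding the three contributions gives
$$\Big|\sum_\sigma\epsilon(\sigma)u(s_\sigma)\Big|\le C_\delta+V+\frac\delta4\cdot\frac{2V}\delta+\frac6\delta\big(\delta c(b)+1\big).$$
With (12) and (14), this yields
$$\big|[\theta|_{[0,b]}](f\,dg)\big|\le(3\Lambda+6)\,\delta\,c(b)+C_\delta+9.$$
Divide by $c(b)$ and let $R\to\infty$. By (1) we obtain (11), and Theorem B follows. ∎

## 6. Proof of Corollary C

Take $U_n=E$ and $T\neq0$. Let $T=\int_{\mathcal K}S\,d\nu$ be the decomposition of Section 3. Almost every $S$ is an extremal cycle. Simple curves are compact in this setting, so $S$ is a multiple of the current of a Jordan curve or falls under Step 5.

Give $\operatorname{Lip}_1(\mathbb R;E)$ its Polish topology of locally uniform convergence. Let $\mathcal G$ be the set of pairs $(S,\theta)$, with $S\in\mathcal K\setminus\{0\}$, such that:

* $\theta$ has unit speed and lies in $\operatorname{supp}S$;
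* $\theta$ is injective or parametrises a Jordan curve periodically;
* $\frac1{2t}\mu_{\theta|_{[-t,t]}}\to\|S\|/\mathbb M(S)$ narrowly, and $\frac1{2t}[\theta|_{[-t,t]}]\to S/\mathbb M(S)$ weakly.

This set is Borel. Unit speed, injectivity and the support condition are given by countably many Borel conditions. The least period of a Jordan parametrisation is unique, so projecting it out preserves Borel sets. The limits can be taken along integers. Given the first limit, Prokhorov's theorem and Lemma 1 reduce the second to convergence on $\Omega$.

For every extremal cycle $S\in\mathcal K$, the section $\mathcal G_S$ carries a translation-invariant probability measure $Q$. For a Jordan curve, take a uniformly distributed starting point. In the case of Step 5, take
$$Q=\frac1{\mathbb M(S)}\iint_0^{\ell(\gamma_0)}\delta_{\theta_\omega(\cdot+s)}\,ds\,dP(\omega).$$
This is a probability measure by (6). Since $\theta_{\tau\omega}=\theta_\omega(\cdot+\ell(\gamma_0))$, it is the image of the invariant measure of the suspension flow over $\tau$ with roof $\ell(\gamma_0)$. Hence it is translation-invariant.

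The pairs $(S,Q)$ with $Q$ invariant and $Q(\mathcal G_S)=1$ form a Borel set. The Jankov–von Neumann selection theorem [Ke, 18.1] gives a $\nu$-measurable choice $S\mapsto Q_S$. Put
$$\eta=\int\mathbb M(S)\,Q_S\,d\nu(S).$$
This measure is invariant and has total mass $\mathbb M(T)$. It has the three listed properties, and $\int S_\theta\,d\eta=\int S\,d\nu=T$. Finally, invariance and dominated convergence give
$$\int[\theta|_{[0,1]}]\,d\eta=\int\frac1{2k}[\theta|_{[-k,k]}]\,d\eta\longrightarrow\int S_\theta\,d\eta=T.\qquad∎$$

## 7. Sharpness

**Solenoids of infinite mass are necessary, even in $\mathbb R^3$.** Let $U_n=B(0,n)$. Let $\varphi:\mathbb T^2=\mathbb R^2/\mathbb Z^2\to\mathbb R^3$ be a smooth embedding with $\varphi(0)=0$. Then $\psi=\varphi/|\varphi|^2$ embeds $\mathbb T^2\setminus\{0\}$ properly. With $v=(1,\sqrt2)$, put
$$S(f\,d\pi)=\int_{\mathbb T^2}f(\psi)\,\partial_v(\pi\circ\psi)\,dx .$$
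This is a cycle with $\|S\|=\psi_\#(|\partial_v\psi|\,dx)$. Its mass is locally finite. Its total mass is infinite, because $|\partial_v\psi|=|\partial_v\varphi|/|\varphi|^2$ is comparable to $|x|^{-2}$ near $0$.

By strict convexity of the Euclidean norm, every part of $S$ is a cycle $hS$ with $0\le h\le1$. Then $\partial_v(h\circ\psi)=0$ in distributions away from $0$. The equation extends across $0$, because $h$ is bounded and a cutoff at scale $r$ has gradient of $L^1$ norm $O(r)$. Fourier expansion shows that $h$ is constant, so $S$ is extremal.

By Lemma 2, $S$ has no exact decomposition into simple curves and cycles of finite mass. Ordinary averages of unit-speed curves produce only cycles of mass at most $1$, so they cannot replace the normalisation in (1).

**The hypotheses of Theorem B.** Using $\varphi$ in place of $\psi$ gives Smirnov's irrational winding, which is extremal by the same argument. So the sphere cannot be replaced by the torus.

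Nor can $\mathcal H^1$ be replaced by a Hausdorff measure $\mathcal H^h$ with gauge $h(r)=o(r)$. Choose $\varepsilon_k\downarrow0$ with $2^kh(\varepsilon_k)/\varepsilon_k\to0$. On the 2-adic integers $\mathbb Z_2$, put $d(x,y)=\varepsilon_k$ when $2^k$ exactly divides $x-y$. Let $E$ be the quotient of $\mathbb R\times\mathbb Z_2$, with the maximum metric, by the isometry $(t,x)\mapsto(t-1,x+1)$. Take $U_n=E$.

The compact space $E$ is covered by $2^k\lceil1/\varepsilon_k\rceil$ sets of diameter at most $\varepsilon_k$, so $\mathcal H^h(E)=0$. Averaging the segments $[0,1]\times\{x\}$ against Haar measure gives a cycle. It is nonzero because it projects to the fundamental cycle of $\mathbb R/\mathbb Z$. However, every loop in $E$ lifts to a loop in a line $\mathbb R\times\{x\}$. So $E$ contains no Jordan curve, and this cycle has no exact decomposition into simple curves.
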